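\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp bound for Casimir energy densities]
{The Casimir energy density is least at the centre of a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how negative the vacuum energy density of the electromagnetic field can be at distance $\rho$ from matter. For every open set in $\R^3$, every local boundary condition and every permittivity and permeability compatible with the speed of light, the density is at least its value at the centre of a perfectly conducting sphere of radius $\rho$, about $-0.0381\,\rho^{-4}$. Only spherical mirrors give equality. No regularity is assumed, and the inequality holds at each imaginary frequency. The proof uses finite propagation speed to turn electric dipole fields into magnetic ones without increasing their energy. We also obtain the sharp bound for scalar fields in every dimension.
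\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be an open set in $\R^3$ and let $\rho(x)$ be the distance from $x\in U$ to the boundary. Kac's principle of not feeling the boundary (\cite{Kac}) says that the influence of the boundary on the heat kernel at $x$ is controlled by $\rho(x)$. Explicit versions are due to van den Berg (\cite{Berg}) for Dirichlet conditions, and to Li and Strohmaier (\cite{LS}) for all non-negative self-adjoint extensions of the vector-valued Laplacian. For scalar heat kernels the extremal geometry is known. On the diagonal the Dirichlet kernel is smallest, and the Neumann kernel largest, when $U$ is the ball of radius $\rho(x)$ about $x$. The first fact is domain monotonicity, and the second is due to Chavel (\cite{Chavel}) for convex $U$ and to Kendall (\cite{Kendall}) in general.

The application that motivated \cite{LS} is the Casimir energy density of the photon field,
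\[
 \E(x)=\tfrac12\langle \mathbf E(x)^2+\mathbf B(x)^2\rangle_{\mathrm{ren}}\qquad(\hbar=c=1).
\]
It is the standard example of a negative energy density, and one would like to know how negative it can be made. It has been computed in special geometries. Between parallel conducting plates at distance $2\rho$ it is about $-0.00086\,\rho^{-4}$ (\cite{BM}), and at the centre of a conducting sphere of radius $\rho$ it is about $-0.0381\,\rho^{-4}$ (\cite{OR}). It can have either sign near curved walls (\cite{DC}) and between imperfect mirrors (\cite{SF}). For general surroundings, Fewster and Pfenning (\cite{FP}, see also \cite{Fewster}) deduced bounds $\E(x)\geq-C\rho(x)^{-4}$ from quantum energy inequalities. For the photon field this method gives $C\approx0.4$. Bounds on the electric response of dielectric bodies of arbitrary shape were obtained in \cite{VMCR}.

The tools of the scalar theory do not give the optimal constant. Maxwell's equations have no maximum principle, and $\E$ is not monotone in the domain. Adding a conductor raises $\langle\mathbf E^2\rangle$ and lowers $\langle\mathbf B^2\rangle$, and in front of a flat wall the two effects cancel exactly. We show that the ball is nevertheless extremal, among all shapes and all causal materials.

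To state the result we use real vector fields, and write $H_0(\curl,U)$ for the closure of $C_c^\infty(U;\R^3)$ in $H(\curl,U)=\{u\in L^2:\curl u\in L^2\}$. A \emph{boundary condition} is a closed subspace $\D$ with
\[
 H_0(\curl,U)\subset\D\subset H(\curl,U).
\]
The smallest choice describes a perfect conductor and the largest a perfect magnetic wall. A \emph{medium} is given by its permittivity $\varepsilon(x,\kappa)$ and permeability $\mu(x,\kappa)$ at the imaginary frequencies $i\kappa$, $\kappa>0$. These are measurable real symmetric matrices, bounded and uniformly positive definite on $U$ for each $\kappa$. We call the configuration \emph{causal} if
\begin{itemize}
\item[(C1)] $\varphi u\in\D$ whenever $u\in\D$ and $\varphi$ is a bounded Lipschitz function on $\R^3$;
\item[(C2)] $\mu^{-1}(\xi\times v)\cdot(\xi\times v)\leq\varepsilon v\cdot v$ for all $v,\xi\in\R^3$ with $|\xi|=1$.
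\end{itemize}
Condition (C1) says that the boundary condition is local. It holds for electric, magnetic and mixed walls. Condition (C2) reads $\varepsilon\mu\geq1$ for isotropic media, and it holds whenever $\varepsilon\geq1$ and $\mu\geq1$. In the absence of dispersion it says that waves travel with speed at most one.

From now on $\rho=\rho(x)$ is the radius of the largest open ball $B\subset U$ about $x$ on which $\varepsilon=\mu=1$ for all $\kappa$, and we suppose that $0<\rho<\infty$. Put
\[
 q(u,v)=\int_U\big(\mu^{-1}\curl u\cdot\curl v+\kappa^2\varepsilon u\cdot v\big)\qquad(u,v\in\D),
\]
and define the resolvent $R:L^2\to\D$ by $q(Rf,v)=\int f\cdot v$. Let $R_0$ be the resolvent of empty space. Then $S=R-R_0$ has a smooth kernel on $B\times B$, and we set
\[
 \E_e(x;\kappa)=-\kappa^2\tr S(x,x),\qquad \E_m(x;\kappa)=\tr(\curl S\curl)(x,x).
\]
The energy density is defined by the usual formula of Lifshitz theory (\cite{DLP}),
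\begin{equation}\label{def}
 \E(x)=\frac1{2\pi}\int_0^\infty\big(\E_e(x;\kappa)+\E_m(x;\kappa)\big)\,d\kappa .
\end{equation}
The integral converges absolutely (Lemma \ref{ball}), and for perfect conductors it agrees with the spectral definition (Section \ref{conductors}). Finally, let
\[
 \psi(z)=\cosh z-\frac{\sinh z}{z},\qquad \chi(z)=\Big(1+\frac1z\Big)e^{-z}.
\]
Both functions solve $y''=(1+2z^{-2})y$.

\begin{theorem}\label{main}
For every causal configuration and every $\kappa>0$,
\begin{equation}\label{freq}
 \E_e(x;\kappa)+\E_m(x;\kappa)\geq-\frac{\kappa^3}{2\pi}\Big(\frac{\chi}{\psi}+\frac{\chi'}{\psi'}\Big)(\kappa\rho).
\end{equation}
Consequently
\begin{equation}\label{bound}
 \E(x)\geq-\frac{C_0}{\rho(x)^4},\qquad
 C_0=\frac1{4\pi^2}\int_0^\infty z^3\Big(\frac{\chi}{\psi}+\frac{\chi'}{\psi'}\Big)dz\approx0.0381 .
\end{equation}
Equality holds in \eqref{bound}, or in \eqref{freq} for one value of $\kappa$, if and only if the sphere $\partial B$ is an electric or a magnetic mirror.
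\end{theorem}

Here $\partial B$ is an \emph{electric mirror} if $u|_B\in H_0(\curl,B)$ for all $u\in\D$. It is a \emph{magnetic mirror} if $\D$ contains every field in $H(\curl,B)$, extended by zero. At positive temperature the integral in \eqref{def} is replaced by a Matsubara sum with positive weights, plus the black body term. By \eqref{freq} the spherical mirror is therefore extremal at every temperature.

The arguments of \cite{FP,LS} use finite propagation speed only in the empty region around $x$. This cannot give Theorem \ref{main}: we show in Section \ref{nonlocal} that without causality of the surroundings the optimal constant is more than six times larger. Our proof multiplies a triple of fields by a matrix function built from $x/|x|$ and a quotient of Bessel functions. This is inspired by the trial functions that Weinberger (\cite{Weinberger}) and Ashbaugh and Benguria (\cite{AB}) used for scalar eigenvalues. In Section \ref{scalar} the same method gives the sharp bound for scalar fields. We do not determine the best upper bound for causal configurations, and non-reciprocal or magnetoelectric media are not covered.

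\section{Maxwell operators}

In this section $\kappa$ is fixed and the centre of $B$ is the origin. We write $r=|x|$, $n=x/r$, $z=\kappa r$ and $u_{\tan}=u-(u\cdot n)n$, and we denote the standard basis by $e_1,e_2,e_3$. The space $\D$ is a Hilbert space with inner product $q$. We abbreviate $q(u)=q(u,u)$, and for a triple $w=(w_1,w_2,w_3)\in\D^3$ we put $q(w)=\sum_jq(w_j)$.

\subsection{Comparison with the ball}

Causality is not needed in this subsection. Extension by zero embeds $H_0(\curl,B)$ in $\D$. Let $\Hh$ be its orthogonal complement and let $\Pi$ be the orthogonal projection onto $\Hh$. Thus $\Hh$ consists of the fields in $\D$ that satisfy
\begin{equation}\label{vac}
 \curl\curl u+\kappa^2u=0\quad\text{in }B.
\end{equation}
Such fields have $\dv u=0$ and $\nabla^2u=\kappa^2u$ in $B$. They are therefore smooth there, and the evaluation of any derivative at a point of $B$ is continuous on $\Hh$. Define two linear functionals on $\Hh^3$ by
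\[
 \ell_e(w)=\kappa\sum_{j}e_j\cdot w_j(0),\qquad \ell_m(w)=\sum_je_j\cdot\curl w_j(0).
\]
Let $R_B$, $\E_e^B$ and $\E_m^B$ refer to the empty conducting ball, that is, to $U=B$ and $\D=H_0(\curl,B)$.

\begin{lemma}\label{repr}
The kernel of $S$ is smooth on $B\times B$, and at the origin
\[
 \E_e=\E_e^B-\|\ell_e\|^2,\qquad \E_m=\E_m^B+\|\ell_m\|^2 .
\]
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(B;\R^3)$. Then $R_Bf$ is the orthogonal projection of $Rf$ onto $H_0(\curl,B)$. If $(u_k)$ is an orthonormal basis of $\Hh$, it follows that
\[
 (R-R_B)f=\Pi Rf=\sum_k\Big(\int f\cdot u_k\Big)u_k .
\]
Hence on $B\times B$ the kernel of $R-R_B$ is the reproducing kernel $\sum_ku_k(x)\otimes u_k(y)$, which is smooth. The same applies to $R_0-R_B$, so the kernel of $S$ is smooth. The formulae follow from $S=(R_B-R_0)+(R-R_B)$, because
\[
 \|\ell_e\|^2=\kappa^2\sum_k|u_k(0)|^2,\qquad\|\ell_m\|^2=\sum_k|\curl u_k(0)|^2. \qedhere
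\]
\end{proof}

We will use the following smooth solutions of \eqref{vac}:
\begin{align}
 M_j&=\nabla\Big(\frac{\sinh\kappa r}{\kappa r}\Big)\times e_j=\frac{\psi(z)}{r}\,n\times e_j,\nonumber\\
 N_j&=\curl M_j=-\frac{\kappa\psi'(z)}{r}(e_j)_{\tan}-\frac{2\psi(z)}{r^2}(e_j\cdot n)n,\qquad N_j(0)=-\tfrac23\kappa^2e_j.\label{N}
\end{align}
Note that $\psi(z)=z^2/3+z^4/30+\cdots$ has non-negative Taylor coefficients, so $\psi,\psi'>0$ on $(0,\infty)$. Put
\[
 a=-\frac{\kappa^3}{2\pi}\frac{\chi'}{\psi'}(\kappa\rho)>0,\qquad b=\frac{\kappa^3}{2\pi}\frac{\chi}{\psi}(\kappa\rho)>0 .
\]
Both are bounded as $\kappa\to0$ and decay exponentially as $\kappa\to\infty$. The right hand side of \eqref{freq} is $a-b$. The values for the ball in the next lemma are classical (see \cite{OR}).

\begin{lemma}\label{ball}
At the centre of the conducting ball $(\E_e,\E_m)=(a,-b)$. At the centre of the ball with $\D=H(\curl,B)$ one has $(\E_e,\E_m)=(-b,a)$. For every configuration, causal or not,
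\begin{equation}\label{crude}
 \|\ell_e\|^2,\ \|\ell_m\|^2\leq a+b,\qquad -b\leq\E_e\leq a,\qquad -b\leq\E_m\leq a .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi=e^{-\kappa r}/(4\pi r)$, so that $R_0f=(1-\kappa^{-2}\nabla\dv)(\Phi*f)$. Away from the origin, the free fields of the sources $\curl(\delta_0e_j)$ and $\delta_0e_j$ are
\[
 m_j=\nabla\Phi\times e_j=-\frac{\kappa}{4\pi}\frac{\chi(z)}{r}\,n\times e_j
 \qquad\text{and}\qquad-\kappa^{-2}\curl m_j .
\]
The tangential part of $\curl\big(r^{-1}h(r)\,n\times e_j\big)$ is $-r^{-1}h'(r)(e_j)_{\tan}$. So in either ball the corresponding scattered fields are
\begin{equation}\label{scatt}
 \frac{\kappa}{4\pi}\,c_mM_j\qquad\text{and}\qquad-\frac{1}{4\pi\kappa}\,c_eN_j .
\end{equation}
The condition $n\times u=0$ on $\partial B$ gives $c_m=\chi/\psi$ and $c_e=\chi'/\psi'$, evaluated at $\kappa\rho$. The natural condition $n\times\curl u=0$ interchanges these two values. By \eqref{N},
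\[
 \E_m=-\frac{\kappa^3}{2\pi}c_m,\qquad\E_e=-\frac{\kappa^3}{2\pi}c_e ,
\]
which proves the first two statements. By Lemma \ref{repr} the second ball has $\|\ell_e\|^2=\|\ell_m\|^2=a+b$. For a general configuration, restriction to $B$ maps $\Hh$ into the corresponding space of that ball and does not increase $q$. This gives \eqref{crude}.
\end{proof}

By the two lemmas, \eqref{freq} is equivalent to
\begin{equation}\label{goal}
 \|\ell_e\|\leq\|\ell_m\| .
\end{equation}

\subsection{Finite propagation speed}

Let $G=\psi/\psi'$. This is an odd real-analytic function on $\R$ with $G'(0)=\frac12$, and it satisfies the Riccati equation
\begin{equation}\label{riccati}
 G'=1-\Big(1+\frac2{z^2}\Big)G^2 .
\end{equation}
Moreover $G'>0$. Indeed, at a first positive zero of $G'$ one would have $G''\leq0$, whereas \eqref{riccati} gives $G''=4G^2/z^3>0$ there. Define
\[
 g(r)=G\big(\kappa\min(r,\rho)\big),\qquad\varphi(x)=g(r)\,n .
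\]
The components of $\varphi$ are bounded and Lipschitz on $\R^3$, and smooth in $B$. By (C1) we may define $T:\D^3\to\D^3$ by
\[
 Tw=(\varphi_2w_3-\varphi_3w_2,\ \varphi_3w_1-\varphi_1w_3,\ \varphi_1w_2-\varphi_2w_1).
\]
This is a vector product in the index that labels the three fields. Each field is only multiplied by scalar functions, which is why the boundary condition is preserved.

\begin{theorem}\label{contraction}
For every causal configuration, $q(Tw)\leq q(w)$ for all $w\in\D^3$.
\end{theorem}

\begin{proof}
We compare the integrands at almost every point $x\in U$. Neither of them changes if the same constant rotation is applied to the index of $(w_j)$ and to that of $(\varphi_j)$. We may therefore assume that $e_3=n$ at the point considered. There
\[
 \varphi=(0,0,g),\qquad\nabla\varphi_1=\frac gr\,e_1,\qquad\nabla\varphi_2=\frac gr\,e_2,\qquad\nabla\varphi_3=g'n .
\]
For $v=Tw$ this gives $v_1=-gw_2$, $v_2=gw_1$, $v_3=0$, and
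\begin{align*}
 \curl v_2&=g\curl w_1+g'\,n\times w_1-\frac gr\,e_1\times w_3,\\
 -\curl v_1&=g\curl w_2+g'\,n\times w_2-\frac gr\,e_2\times w_3,\\
 \curl v_3&=\frac gr\,(e_1\times w_2-e_2\times w_1).
\end{align*}
Write $|y|_\varepsilon^2=\varepsilon y\cdot y$ and $|y|_\mu^2=\mu^{-1}y\cdot y$. Then (C2) says that $|\xi\times y|_\mu\leq|y|_\varepsilon$ for unit vectors $\xi$. Define $X,Y,Z\geq0$ by
\[
 X^2=|\curl w_1|_\mu^2+|\curl w_2|_\mu^2,\qquad Y^2=\kappa^2\big(|w_1|_\varepsilon^2+|w_2|_\varepsilon^2\big),\qquad Z^2=\kappa^2|w_3|^2_\varepsilon .
\]
The integrand of $q(w)$ is $X^2+Y^2+Z^2+|\curl w_3|_\mu^2$. Put
\[
 \gamma=g'/\kappa,\qquad\theta=(1+2z^{-2})g^2 .
\]
By \eqref{riccati},
\begin{equation}\label{cases}
 \gamma>0,\ \ \theta+\gamma=1\quad(r<\rho),\qquad\gamma=0,\ \ \theta\leq1-G'(\kappa\rho)<1\quad(r>\rho).
\end{equation}
The triangle inequality in $\R^3\times\R^3$, condition (C2) and the Cauchy-Schwarz inequality give
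\begin{equation}\label{first}
 |\curl v_1|_\mu^2+|\curl v_2|_\mu^2\leq\Big(gX+\gamma Y+\frac{\sqrt2\,g}{z}Z\Big)^2\leq(\theta+\gamma)\big(X^2+\gamma Y^2+Z^2\big).
\end{equation}
Again by (C2),
\begin{equation}\label{second}
 |\curl v_3|_\mu^2+\kappa^2\sum_j|v_j|_\varepsilon^2\leq\frac{2g^2}{z^2}Y^2+g^2Y^2=\theta Y^2 .
\end{equation}
Since $\theta+\gamma\leq1$, the sum of \eqref{first} and \eqref{second} shows that the integrand of $q(v)$ is at most $(\theta+\gamma)(X^2+Y^2+Z^2)$. This proves the theorem.
\end{proof}

\subsection{Mean values}

Let $u$ solve \eqref{vac} and let $B_r$ be the ball of radius $r<\rho$ about the origin. The components of $u$ and of $\curl u$ solve $\nabla^2h=\kappa^2h$. The mean of such a function over $\partial B_r$ is $h(0)\sinh z/z$, and hence
\[
 \int_{B_r}h=c(r)h(0),\qquad c(r)=4\pi\kappa^{-2}r\,\psi(z).
\]
By the divergence theorem,
\begin{equation}\label{meanm}
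 \int_{\partial B_r}n\times u=\int_{B_r}\curl u=c(r)\curl u(0).
\end{equation}
Since $\dv u=0$, we also have $r\int_{\partial B_r}(u\cdot n)n=\int_{B_r}u=c(r)u(0)$. Using $\psi'=\sinh z-\psi/z$ we obtain
\begin{equation}\label{meane}
 \int_{\partial B_r}u_{\tan}=\frac{4\pi r}{\kappa}\,\psi'(z)\,u(0)=\frac{\kappa\,c(r)}{G(z)}\,u(0).
\end{equation}

\begin{lemma}\label{intertwine}
For every $w\in\Hh^3$ one has $\ell_m(\Pi Tw)=\ell_e(w)$.
\end{lemma}

\begin{proof}
Consider the functional
\[
 \Lambda(v)=\sum_j\int_Be_j\cdot\curl v_j\qquad(v\in\D^3).
\]
It vanishes on $H_0(\curl,B)^3$, so \eqref{meanm} gives $\Lambda(v)=\Lambda(\Pi v)=c(\rho)\ell_m(\Pi v)$. Now let $v=Tw$, so that $v_j=g\sum_{k,l}\epsilon_{jkl}n_kw_l$ with the Levi-Civita symbol $\epsilon_{jkl}$. Then
\[
 \sum_je_j\cdot(n\times v_j)=g\sum_l(n\times e_l)\cdot(n\times w_l)=g\sum_le_l\cdot(w_l)_{\tan}.
\]
The fields $v_j$ are smooth in $B$. The divergence theorem and \eqref{meane} therefore give
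\[
 \sum_j\int_{B_r}e_j\cdot\curl v_j=G(z)\sum_le_l\cdot\int_{\partial B_r}(w_l)_{\tan}=c(r)\ell_e(w).
\]
Letting $r\to\rho$ we get $\Lambda(Tw)=c(\rho)\ell_e(w)$.
\end{proof}

We can now prove \eqref{goal}. Let $w\in\Hh^3$ be the vector that represents $\ell_e$, so that $\ell_e(w)=q(w)=\|\ell_e\|^2$. By Lemma \ref{intertwine},
\begin{equation}\label{chain}
 \|\ell_m\|^2\geq2\ell_m(\Pi Tw)-q(\Pi Tw)\geq2\ell_e(w)-q(Tw)=\|\ell_e\|^2+\big(q(w)-q(Tw)\big).
\end{equation}
The last bracket is non-negative by Theorem \ref{contraction}. This proves \eqref{freq}, and integration over $\kappa$ gives \eqref{bound}.

\subsection{The case of equality}

If $\partial B$ is an electric mirror, the elements of $\Hh$ vanish in $B$, and $\ell_e=\ell_m=0$. If it is a magnetic mirror, $\Hh$ contains all solutions of \eqref{vac} in $H(\curl,B)$, extended by zero, and $\|\ell_e\|^2=\|\ell_m\|^2=a+b$. In both cases equality holds for all $\kappa$.

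Conversely, equality in \eqref{bound} forces equality in \eqref{freq} for some $\kappa$. Fix such a $\kappa$ and let $w$ be as in \eqref{chain}. Then $q(Tw)=q(w)$, so the two integrands compared in Theorem \ref{contraction} agree almost everywhere. By \eqref{cases}, $w=0$ almost everywhere outside $B$.

At a point of $B\setminus\{0\}$ we use the notation of that proof, with $\varepsilon=\mu=1$. We must have $\curl w_3=0$ and equality in \eqref{first} and \eqref{second}. Equality in \eqref{second} requires $w_2\perp e_1$, $w_1\perp e_2$ and $e_1\times w_2=-e_2\times w_1$. Hence $w_1=\alpha e_1$ and $w_2=\alpha e_2$ for some $\alpha\in\R$. If $\alpha=0$, equality in the Cauchy-Schwarz step of \eqref{first} gives $X=0$, because $\gamma>0$. If $\alpha\neq0$, equality in the triangle inequality shows that $(\curl w_1,\curl w_2)$ is a multiple of $(n\times e_1,n\times e_2)$. In either case
\[
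 \curl w_j=\beta\,n\times e_j\qquad(j=1,2,3)
\]
with a scalar $\beta$. This statement does not depend on the basis, so it holds throughout $B\setminus\{0\}$ with a smooth function $\beta$. Taking the divergence gives $\nabla\beta\cdot(n\times e_j)=0$, so $\beta$ is radial. Formula \eqref{meanm}, applied to the solution $\curl w_j$, shows that $\beta$ is a constant multiple of $\psi(z)/r$. By \eqref{vac} there is thus a constant $\lambda$ such that $w_j=\lambda N_j$ in $B$ for all $j$.

Suppose that $\lambda=0$. Then $\ell_e=0$, that is, $u(0)=0$ for all $u\in\Hh$. The functional
\begin{equation}\label{tan}
 u\mapsto\int_{\partial B}u_{\tan}=\frac1\rho\int_B\big(2u+(\curl u)\times x\big),
\end{equation}
where the trace is taken from inside, is continuous on $\D$ and vanishes on $H_0(\curl,B)$. Letting $r\to\rho$ in \eqref{meane}, we see that it vanishes on $\Hh$ too, and hence on $\D$. Applying it to $hu$ with $h\in C_c^\infty(\R^3)$ shows that every $u\in\D$ has zero tangential trace on $\partial B$. So $\partial B$ is an electric mirror.

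Suppose that $\lambda\neq0$. By \eqref{N} the vectors $N_1,N_2,N_3$ form a basis at each point of $\overline B$. Every smooth field on $\overline B$, extended by zero, can then be written as $\sum_jh_jw_j$ with $h_j\in C_c^\infty(\R^3)$, and so belongs to $\D$. Such fields are dense in $H(\curl,B)$, so $\partial B$ is a magnetic mirror. This completes the proof of Theorem \ref{main}.

\section{Perfect conductors}\label{conductors}

Let $U\neq\R^3$ be an arbitrary open set, $\varepsilon=\mu=1$ and $\D=H_0(\curl,U)$. Denote by $C$ the operator $\curl$ with domain $\D$. The electric and magnetic fields are governed by $L_e=C^*C$ and $L_m=CC^*$. In empty space both reduce to the same operator $L_0$. The spectral definition of the energy density (compare \cite{Strohmaier}) is $\frac14\tr(L_e^{1/2}+L_m^{1/2}-2L_0^{1/2})(x,x)$. The next theorem identifies this with \eqref{def}, and extends the bound to the renormalised local zeta function on the interval $(-1,0)$.

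\begin{theorem}\label{zeta}
For $0<s<1$ and $x\in U$,
\[
 \tr\big(L_e^s+L_m^s-2L_0^s\big)(x,x)\geq-\frac{\sin\pi s}{\pi^2\rho(x)^{2s+3}}\int_0^\infty z^{2s+2}\Big(\frac{\chi}{\psi}+\frac{\chi'}{\psi'}\Big)dz ,
\]
with equality at the centre of a ball. For $s=\frac12$ the left hand side equals $4\E(x)$.
\end{theorem}

\begin{proof}
For $\lambda\geq0$ one has
\[
 \lambda^s=\frac{2\sin\pi s}{\pi}\int_0^\infty\frac{\lambda}{\lambda+\kappa^2}\,\kappa^{2s-1}d\kappa .
\]
Moreover $L_e(L_e+\kappa^2)^{-1}=1-\kappa^2R$, and $L_m(L_m+\kappa^2)^{-1}=CRC^*$ on test fields. Hence, as forms on $C_c^\infty(B;\R^3)$,
\[
 L_e^s+L_m^s-2L_0^s=\frac{2\sin\pi s}{\pi}\int_0^\infty\big(-\kappa^2S+\curl S\curl\big)\kappa^{2s-1}d\kappa .
\]
The kernel of $S$ is a difference of two reproducing kernels, as in Lemma \ref{repr}. Apply the first bound in \eqref{crude} to balls of radius $\rho/2$ about points near $x$, and use the Cauchy-Schwarz inequality. This shows that near $(x,x)$ the kernel of the integrand is bounded by an integrable function of $\kappa$. The left hand side therefore has a continuous kernel there, with trace
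\[
 \frac{2\sin\pi s}{\pi}\int_0^\infty\big(\E_e(x;\kappa)+\E_m(x;\kappa)\big)\kappa^{2s-1}d\kappa
\]
at $(x,x)$. It remains to insert \eqref{freq}.
\end{proof}

\section{Non-local boundary conditions}\label{nonlocal}

If the surroundings are not required to be causal, the electric and the magnetic response can be chosen independently. Put
\[
 C_-=\frac1{2\pi^2}\int_0^\infty z^3\frac{\chi}{\psi}\,dz\approx0.237,\qquad C_+=C_--2C_0\approx0.161 .
\]

\begin{theorem}\label{general}
For every configuration, causal or not,
\[
 -C_-\,\rho(x)^{-4}\leq\E(x)\leq C_+\,\rho(x)^{-4}.
\]
Both bounds are attained at the centre of an empty ball with a suitable boundary condition.
\end{theorem}

\begin{proof}
The bounds follow by integrating \eqref{crude}. Let $U=B$. When $\D=H(\curl,B)$, subtracting the scattered fields \eqref{scatt} of the two balls shows that $\ell_e$ is represented by a multiple of $(N_j)$ and $\ell_m$ by a multiple of $(M_j)$. Both have squared norm $a+b$.

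Now take $\D=\{u\in H(\curl,B):\int_B\curl u=0\}$. Then $\ell_m=0$ by \eqref{meanm}. The fields $N_j$ still belong to $\D$, because $\curl N_j=-\kappa^2M_j$ is odd. So $\|\ell_e\|^2=a+b$, and $\E_e=\E_m=-b$ for every $\kappa$. Next let $\D$ be the kernel of the functional \eqref{tan}. Then $\ell_e=0$ and $M_j\in\D$, so $\E_e=\E_m=a$ for every $\kappa$.
\end{proof}

In particular, causal configurations satisfy $-C_0\leq\rho(x)^4\E(x)\leq C_+$.

We remark that Theorem \ref{main} concerns the trace and has no analogue for single directions. Let $\D$ be the closure in $H(\curl,B)$ of the smooth fields with $u\cdot(e_3\times n)=0$ on $\partial B$. This boundary condition is local. It gives $e_3\cdot\curl u(0)=0$ on $\Hh$ by \eqref{meanm}, and $N_3\in\D$. The $(3,3)$ entry of the kernel of $-\kappa^2S+\curl S\curl$ at the centre is therefore $-2b/3$, which is less than its value $(a-b)/3$ for the conducting ball.

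\section{Dirichlet and Neumann boundary conditions}\label{scalar}

Let $U\neq\R^d$ be an open set in $\R^d$, $d\geq2$. Let $\D$ be a closed subspace with $H^1_0(U)\subset\D\subset H^1(U)$ that is invariant under multiplication by bounded Lipschitz functions. This includes Dirichlet, Neumann and mixed conditions. Define $S=R-R_0$ as before from the form $q(u)=\int_U(|\nabla u|^2+\kappa^2u^2)$. The energy density $\frac12\langle(\partial_t\phi)^2+|\nabla\phi|^2\rangle_{\mathrm{ren}}$ of the massless scalar field is
\[
 \E^{\mathrm{sc}}(x)=\frac1{2\pi}\int_0^\infty\big(-\kappa^2S+\nabla_x\cdot\nabla_yS\big)(x,x)\,d\kappa .
\]
As in Lemma \ref{ball}, each of the two terms lies between its values for the Dirichlet and the Neumann ball, so the integral converges.

\begin{theorem}\label{sc}
The density $\E^{\mathrm{sc}}(x)$ is at least its value at the centre of the ball of radius $\rho(x)$ with Dirichlet conditions. For $d=3$ this reads
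\[
 \E^{\mathrm{sc}}(x)\geq-\Big(\frac{C_-}{4}-\frac{\pi^2}{960}\Big)\rho(x)^{-4}\approx-0.049\,\rho(x)^{-4}.
\]
\end{theorem}

For comparison, the constant obtained from quantum energy inequalities for $d=3$ is about $0.198$ (\cite{Fewster,FP}).

\begin{proof}
Let $x=0$ and let $\Hh$ be the orthogonal complement of $H^1_0(B)$ in $\D$. Put $\ell_e(w)=\kappa w(0)$ on $\Hh$ and $\ell_m(v)=\sum_j\partial_jv_j(0)$ on $\Hh^d$. As in Lemma \ref{repr}, the integrand exceeds that of the Dirichlet ball by $\|\ell_m\|^2-\|\ell_e\|^2$.

Let $I(z)$ be the mean of $e^{z\omega_1}$ over the unit sphere and let $G=I'/I$. Then
\[
 G'=1-G^2-(d-1)G/z .
\]
Since $I$ is even and log-convex, for $z>0$ we have $0\leq G'\leq1$ and hence $0\leq G\leq z$. Define $g$, $\varphi$ and $\gamma$ from $G$ as before, and put $Tw=(\varphi_1w,\dots,\varphi_dw)$ and $\theta=(1+(d-1)z^{-2})g^2$. Because $G\leq z$, we have $\theta+\gamma\leq1$ almost everywhere. With $X=|\nabla w|$ and $Y=\kappa|w|$, the integrand of $q(Tw)$ is
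\[
 |g\nabla w+g'wn|^2+\theta Y^2\leq(g^2+\gamma)(X^2+\gamma Y^2)+\theta Y^2\leq X^2+Y^2 .
\]
So $T:\D\to\D^d$ is a contraction.

The mean of a solution of $\nabla^2h=\kappa^2h$ over $\partial B_r$ is $I(\kappa r)h(0)$. With $c=|\partial B|\,I'(\kappa\rho)/\kappa$ it follows, as in Lemma \ref{intertwine}, that for $w\in\Hh$
\[
 c\,\ell_m(\Pi Tw)=\int_B\sum_j\partial_j(\varphi_jw)=G(\kappa\rho)\int_{\partial B}w=c\,\ell_e(w).
\]
Hence $\|\ell_e\|\leq\|\ell_m\|$. For $d=3$ the scattered fields of the Dirichlet ball give
\[
 -\kappa^2S(0,0)=\frac{\kappa^3}{4\pi}\,\frac{2}{e^{2\kappa\rho}-1},\qquad
 \nabla_x\cdot\nabla_yS(0,0)=-\frac{\kappa^3}{4\pi}\frac{\chi}{\psi}(\kappa\rho),
\]
and integration over $\kappa$ yields the stated constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. S. Ashbaugh and R. D. Benguria, A sharp bound for the ratio of the first two eigenvalues of Dirichlet Laplacians and extensions, Ann. of Math. 135 (1992), 601--628.

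\bibitem{Berg} M. van den Berg, Heat equation and the principle of not feeling the boundary, Proc. Roy. Soc. Edinburgh Sect. A 112 (1989), 257--262.

\bibitem{BM} L. S. Brown and G. J. Maclay, Vacuum stress between conducting plates: an image solution, Phys. Rev. 184 (1969), 1272--1279.

\bibitem{Chavel} I. Chavel, Heat diffusion in insulated convex domains, J. London Math. Soc. 34 (1986), 473--478.

\bibitem{DC} D. Deutsch and P. Candelas, Boundary effects in quantum field theory, Phys. Rev. D 20 (1979), 3063--3080.

\bibitem{DLP} I. E. Dzyaloshinskii, E. M. Lifshitz and L. P. Pitaevskii, The general theory of van der Waals forces, Adv. Phys. 10 (1961), 165--209.

\bibitem{Fewster} C. J. Fewster, Lectures on quantum energy inequalities, arXiv:1208.5399.

\bibitem{FP} C. J. Fewster and M. J. Pfenning, Quantum energy inequalities and local covariance I: globally hyperbolic spacetimes, J. Math. Phys. 47 (2006), 082303.

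\bibitem{Kac} M. Kac, Can one hear the shape of a drum?, Amer. Math. Monthly 73 (1966), 1--23.

\bibitem{Kendall} W. S. Kendall, Coupled Brownian motions and partial domain monotonicity for the Neumann heat kernel, J. Funct. Anal. 86 (1989), 226--236.

\bibitem{LS} L. Li and A. Strohmaier, Heat kernel estimates for general boundary problems, arXiv:1604.00784.

\bibitem{OR} K. Olaussen and F. Ravndal, Electromagnetic vacuum fields in a spherical cavity, Nuclear Phys. B 192 (1981), 237--258.

\bibitem{SF} V. Sopova and L. H. Ford, The energy density in the Casimir effect, Phys. Rev. D 66 (2002), 045026.

\bibitem{Strohmaier} A. Strohmaier, The classical and quantum photon field for non-compact manifolds with boundary and in possibly inhomogeneous media, Comm. Math. Phys. 387 (2021), 1441--1489.

\bibitem{VMCR} P. S. Venkataram, S. Molesky, P. Chao and A. W. Rodriguez, Fundamental limits to attractive and repulsive Casimir-Polder forces, Phys. Rev. A 101 (2020), 052115.

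\bibitem{Weinberger} H. F. Weinberger, An isoperimetric inequality for the $N$-dimensional free membrane problem, J. Rational Mech. Anal. 5 (1956), 633--636.

\end{thebibliography}

\end{document}
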